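# Shallow models for non-iterative modal logics by truncated type elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröder and Pattinson proved that a coalgebraic modal logic with the one-step polysize model property has shallow, polynomially branching models, even when the frame conditions relate a state to its own successors. They deduced generic PSPACE and NP bounds. We give a simpler proof. A formula of modal depth $d$ is satisfiable exactly when one of its types survives $d$ rounds of type elimination. This criterion needs no small-model hypothesis, and its proof is one induction on formulas in which self-loops require no separate treatment. The shallow model theorem and all three of their generic complexity bounds follow from it.

## 1. Introduction

### Previous results

Ladner [8] proved that satisfiability in the modal logics K and T is in PSPACE. Halpern [5] proved NP bounds for their fragments of bounded modal depth. Schröder and Pattinson [13] extended these results to logics interpreted over coalgebras for copointed functors. This setting covers *non-iterative* axioms such as $\Box a\to a$, and includes conditional logics, probabilistic logics and Elgesem's logic of agency. Their results are stated as Theorem 1 below.

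Their proof is the only one I know in this generality. It builds models of formulas of smaller depth recursively and glues them under a root. The difficulty is that the root may be its own successor, so the recursive hypothesis does not cover all its successors.

Related later work addresses different settings.

- Kupke, Pattinson and Schröder [7] use type elimination to obtain EXPTIME bounds under global assumptions. Hausmann and Schröder [6] obtain polynomially branching models for coalgebraic $\mu$-calculi. Gebhart, Schröder and Wild [4] obtain PSPACE bounds for quantitative logics, gluing models under a fresh root. All three work with plain functors, where the difficulty above does not arise.
- Forster and Schröder [3] prove completeness and a finite model property for copointed functors.
- Lellmann and Pattinson [9] obtain PSPACE bounds for non-iterative logics from sequent calculi. This requires an axiomatisation, which Theorem 1 does not.

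### What is new

The theorem is due to [13]. The contribution here is a simpler proof, based on Proposition 2: *for every copointed functor, $d$ rounds of type elimination characterise satisfiability at modal depth $d$, and any choice of witnesses for those rounds forms a tree model.*

The proof has no recursion on satisfiable formulas, no disjoint union of models and no separate truth lemma for the root. One procedure gives all three complexity bounds. Section 4 compares the two proofs.

The ingredients are classical. Type elimination is due to Pratt [11]; see [10] for K and [7] for coalgebras. The induction that trades tree depth against modal depth is standard for K [1, §2.3], and depth-first search is Ladner's method. The only result used without proof is Savitch's theorem, NPSPACE = PSPACE [12].

## 2. The theorem

The definitions in this section are those of [13]; see [2] for background.

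### Syntax and semantics

Fix a set of modal operators $L$ of finite arities. Formulas are given by
$$\alpha::=\bot\mid\neg\alpha\mid\alpha\wedge\alpha\mid L(\alpha_1,\dots,\alpha_n).$$
The *rank* of a formula is its modal nesting depth, and $|\alpha|$ is its length. Propositional atoms are nullary operators and have rank 1.

Fix a functor $F:\mathsf{Set}\to\mathsf{Set}$ that preserves inclusions. Fix also a subfunctor $S\subseteq F\times\mathrm{Id}$ with $SX\ne\emptyset$ whenever $X\neq\emptyset$. Thus $(t,x)\in SX$ implies $(Ff(t),f(x))\in SY$ for every map $f:X\to Y$.

Each $n$-ary operator $L$ is interpreted by maps $L_X:(\mathcal PX)^n\to\mathcal P(FX)$ such that, for $f:X\to Y$,
$$Ff(t)\in L_Y(A_1,\dots,A_n)\iff t\in L_X(f^{-1}A_1,\dots,f^{-1}A_n).\tag{N}$$

A *model* is a set $X$ with a map $\xi:X\to FX$ such that $(\xi(x),x)\in SX$ for all $x$. Write $\|\alpha\|$ for the set of states satisfying $\alpha$. The Boolean connectives have their usual meaning, and
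$$x\models L(\alpha_1,\dots,\alpha_n)\iff \xi(x)\in L_X(\|\alpha_1\|,\dots,\|\alpha_n\|).$$
For example, $F=\mathcal P$ and $SX=\{(A,x):x\in A\}$ give the reflexive Kripke frames.

A *tree model* is a model whose states form a rooted tree such that $(\xi(w),w)\in SY_w$ for every node $w$, where $Y_w$ consists of $w$ and its children. In the language of [13], the relation $v\in Y_w$ is a supporting Kripke frame that becomes a tree when its loops are removed.

### The one-step hypotheses

A *one-step pair* $(\varphi,\chi)$ over a finite set $V$ of variables consists of a propositional formula $\varphi$ over $V$ and a Boolean combination $\chi$ of expressions $L(a_1,\dots,a_n)$ with $a_i\in V$.

A *one-step model* of the pair is a tuple $(X,\tau,t,x)$, with $\tau:V\to\mathcal PX$ and $(t,x)\in SX$, such that

- $\varphi$ holds under $\tau$ at every point of $X$, and
- $\chi$ holds when $L(a_1,\dots,a_n)$ is read as $t\in L_X(\tau(a_1),\dots,\tau(a_n))$.

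For finite $X$, some elements of $SX$ are represented by strings, which we call *codes*.

The **one-step polysize model property (OSPMP)** says that there are polynomials $p,q$ with the following property. For every one-step model $(X,\tau,t,x)$ of $(\varphi,\chi)$ there is another, $(Y,\kappa,s,y)$, in which $y$ satisfies the same variables as $x$, and
$$|Y|\le p(|\chi|),\qquad (s,y)\text{ has a code of length at most }q(|\chi|).$$

*One-step model checking* asks, given a string, a finite set $X$, an operator $L$ and sets $A_i\subseteq X$, whether the string codes some $(t,x)\in SX$, and if so whether $t\in L_X(A_1,\dots,A_n)$.

There is also a pointwise variant. Here each $FX$ is identified with a subset of $C^X$, for a fixed set $C$ whose elements have codes. The **pointwise property (OSPPMP)** is the OSPMP with its two bounds replaced by
$$|Y|\le 2^{|V|},\qquad\text{every value }s(z)\text{ has a code of length at most }p(|\chi|).$$

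A *pointwise checker* is a nondeterministic machine that receives a conjunction $\chi$ of one-step literals and a tuple $(Y,\tau,t,y)$ with $t\in C^Y$. It decides whether $(t,y)\in SY$ and $t$ satisfies $\chi$. It reads each input symbol at most once and uses space polynomial in the largest code length of a value $t(z)$. Our proof also allows polynomial dependence on $|\chi|+|V|+\log|Y|$. Such a checker exists whenever pointwise one-step model checking is "PSPACE-tractable" in the sense of [13, Definition 5.3].

### Encoding conventions

We spell out three conventions that are tacit in [13]. The appendix explains why they belong to the original statement.

- **(C1)** Codes refer to an enumeration of the carrier, so renaming points does not affect them. The point $x$ can be read off a code of $(t,x)$.
- **(C2)** Some element of $S\{*\}$ has a code. This is used only in part (a).
- **(C3)** The input of a pointwise checker lists $\chi$, $|Y|$ and $y$, followed by one record for each point $z$. The record gives $t(z)$ and the variables true at $z$. This is used only in part (d).

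**Theorem 1** ([13, Theorem 3.5, Corollary 3.10, Theorem 5.4]).

**(a)** *Under the OSPMP there is a polynomial $N$ such that every satisfiable formula $\psi$ holds at the root of a tree model of depth at most $\operatorname{rank}\psi$ with the following bounds. Every node $w$ has at most $N(|\psi|)$ children, and $(\xi(w),w)\in SY_w$ has a code of length at most $N(|\psi|)$.*

**(b)** *Under the OSPMP, if one-step model checking is in PSPACE, then satisfiability is in PSPACE.*

**(c)** *Under the OSPMP, if one-step model checking is in P, then satisfiability for formulas of any fixed bounded rank is in NP.*

**(d)** *Under the OSPPMP, if there is a pointwise checker, then satisfiability is in PSPACE.*

## 3. The proof

Fix a formula $\psi$. Let $\Sigma$ be its set of subformulas, and put $d=\operatorname{rank}\psi$ and $m=|\psi|$. Both $|\Sigma|$ and $d$ are at most $m$.

### 3.1 Type elimination for $d$ rounds

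A *type* is a set $\Gamma\subseteq\Sigma$ that respects the Boolean connectives. That is, $\bot\notin\Gamma$ and, for $\neg\alpha$ and $\alpha\wedge\beta$ in $\Sigma$,
$$\neg\alpha\in\Gamma\iff\alpha\notin\Gamma,\qquad \alpha\wedge\beta\in\Gamma\iff\alpha,\beta\in\Gamma.$$
For a labelling $\ell:Y\to\mathcal P\Sigma$, write $\alpha^\ell=\{z\in Y:\alpha\in\ell(z)\}$.

Let $U$ be a set of types. A *tile for $\Gamma$ over $U$* is a tuple $(Y,\ell,t,y)$ with $\ell:Y\to U$, $(t,y)\in SY$ and $\ell(y)=\Gamma$, such that for all $L(\alpha_1,\dots,\alpha_n)\in\Sigma$,
$$L(\alpha_1,\dots,\alpha_n)\in\Gamma\iff t\in L_Y(\alpha_1^\ell,\dots,\alpha_n^\ell).\tag{T}$$
The set $Y$ may have any size. By (N), renaming the points of a tile gives a tile. Define
$$H_0=\{\text{all types}\},\qquad H_{k+1}=\{\Gamma:\text{there is a tile for }\Gamma\text{ over }H_k\}.$$

**Proposition 2.** *The formula $\psi$ is satisfiable if and only if $\psi\in\Gamma$ for some $\Gamma\in H_d$.*

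*Proof.* Suppose $\psi$ holds somewhere in a model $(X,\xi)$. Label each state $x$ with the type $\ell(x)=\{\alpha\in\Sigma:x\models\alpha\}$. By the definition of satisfaction, $(X,\ell,\xi(x),x)$ is a tile for $\ell(x)$. So if all labels lie in $H_k$, they all lie in $H_{k+1}$. Hence they all lie in $H_d$, and one of them contains $\psi$.

Conversely, let $\psi\in\Gamma\in H_d$. We grow a tree $W$ in which each node $w$ of depth $j$ has a label $\lambda(w)\in H_{d-j}$. The root has label $\Gamma$.

- If $w$ has depth $j<d$, choose any tile $(Y,\ell,t,y)$ for $\lambda(w)$ over $H_{d-j-1}$. Rename its points so that $y=w$ and all the others are new. The new points become the children of $w$ and keep their labels. Put $\xi(w)=t$. Thus $Y=Y_w$, and $\ell$ is the restriction of $\lambda$ to $Y_w$.
- If $w$ has depth $d$, choose any $\xi(w)$ with $(\xi(w),w)\in S\{w\}$.

In both cases $(\xi(w),w)\in SY_w\subseteq SW$, so $(W,\xi)$ is a tree model. We claim that for all $\alpha\in\Sigma$ and $w\in W$,
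$$\operatorname{depth}w+\operatorname{rank}\alpha\le d\quad\Longrightarrow\quad\bigl(w\models\alpha\iff\alpha\in\lambda(w)\bigr).\tag{$*$}$$

Use induction on $\alpha$. The Boolean cases hold because labels are types. Let $\alpha=L(\alpha_1,\dots,\alpha_n)$. Then $w$ has depth less than $d$, so it carries a tile $(Y_w,\ell,\xi(w),w)$.

Every point of $Y_w$, including $w$ itself, has depth at most $\operatorname{depth}w+1$. Every $\alpha_i$ has rank at most $\operatorname{rank}\alpha-1$. The induction hypothesis therefore gives $\|\alpha_i\|\cap Y_w=\alpha_i^\ell$. By (N) for the inclusion $Y_w\subseteq W$, and then by (T),
$$w\models\alpha\iff\xi(w)\in L_{Y_w}(\alpha_1^\ell,\dots,\alpha_n^\ell)\iff\alpha\in\lambda(w).$$
This proves $(*)$. In particular, the root satisfies $\psi$. ∎

### 3.2 Small tiles and part (a)

**Lemma 3.** *Under the OSPMP there is a polynomial $N$, independent of $\psi$, with the following property. If $\Gamma$ has a tile over $U$, then it has one with at most $N(m)$ points in which $(t,y)$ has a code of length at most $N(m)$.*

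We call such a tile *small*.

*Proof.* Take a variable $a_\alpha$ for each $\alpha\in\Sigma$. Labellings $\ell:Y\to\mathcal P\Sigma$ correspond bijectively to valuations, by $\tau(a_\alpha)=\alpha^\ell$. Put
$$\varphi_U=\bigvee_{\Delta\in U}\Bigl(\bigwedge_{\alpha\in\Delta}a_\alpha\wedge\bigwedge_{\alpha\in\Sigma\setminus\Delta}\neg a_\alpha\Bigr).$$
Let $\chi_\Gamma$ have one conjunct for each $L(\alpha_1,\dots,\alpha_n)\in\Sigma$. The conjunct is $L(a_{\alpha_1},\dots,a_{\alpha_n})$ if that formula lies in $\Gamma$, and its negation otherwise.

Then $\varphi_U$ says that all labels lie in $U$, and $\chi_\Gamma$ says (T). So the tiles for $\Gamma$ over $U$ are exactly the one-step models of $(\varphi_U,\chi_\Gamma)$ whose distinguished point has label $\Gamma$. The OSPMP preserves this label, and its bounds depend only on $|\chi_\Gamma|=O(m^2)$. ∎

**Proof of (a).** In the proof of Proposition 2, choose small tiles. At depth $d$ use the element of $S\{*\}$ given by (C2), increasing $N$ by the length of its code. ∎

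### 3.3 Parts (b), (c) and (d)

The definition of $H_k$ can be read as a nondeterministic procedure.

> $\mathrm{Test}(\Gamma,k)$: If $k=0$, accept. Otherwise guess and verify a small tile $(Y,\ell,t,y)$ for $\Gamma$, and accept if $\mathrm{Test}(\ell(z),k-1)$ accepts for every $z\in Y$.

By Lemma 3 and induction on $k$, this has an accepting run exactly when $\Gamma\in H_k$. By Proposition 2, we decide satisfiability of $\psi$ by guessing a type $\Gamma\ni\psi$ and running $\mathrm{Test}(\Gamma,d)$.

To guess a small tile, guess a list of at most $N(m)$ types and a string of length at most $N(m)$. To verify it, check that the string codes some $(t,y)\in SY$, that $\ell(y)=\Gamma$, and that (T) holds. This takes polynomial time and at most $m$ instances of one-step model checking, each of polynomial size.

**Proof of (b).** The recursion has depth $d\le m$, and each level uses polynomial space. Apply Savitch's theorem. ∎

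**Proof of (c).** There are at most $1+N(m)+\dots+N(m)^d$ calls, each doing polynomial work of its own. For bounded $d$ the total is polynomial. ∎

**Proof of (d).** Apply the OSPPMP to the pair $(\varphi_U,\chi_\Gamma)$ of Lemma 3. Tiles can then be taken with at most $2^m$ points and with every $t(z)$ coded in length polynomial in $m$. With this meaning of "small", $\mathrm{Test}$ is correct for the same reason as before.

We guess and verify the tile one point at a time. Guess $|Y|$ and $y$ in binary, and pass them to the pointwise checker together with $\chi_\Gamma$. Then, for each $z\in Y$ in turn:

1. Guess $t(z)$ and a type $\ell(z)$, taking $\ell(z)=\Gamma$ if $z=y$.
2. Call $\mathrm{Test}(\ell(z),k-1)$.
3. Run the checker until it has read this record or halted, then erase the record.

Accept if the checker and all the calls accept. The checker never rereads its input, so it never needs an erased record. Each level stores only $\Gamma$, a few counters, one record and the checker's configuration. This is polynomial space, and the recursion has depth at most $m$. Apply Savitch's theorem. ∎

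## 4. Comparison with the original proof

The simplification comes from a weaker invariant. In [13], each child of the root carries a *satisfiable* formula of smaller rank and comes with a finished model. The root cannot use such a model when it acts as its own successor. Its truth values must therefore be established by a further argument.

Here a label only has to *survive the remaining rounds*. It may even be unsatisfiable, and no truth claim is made until the whole tree exists. The induction $(*)$ then asks only that a successor be at most one level deeper, which holds for a loop as well as for an edge to a child.

| Step in [13] | Here |
|---|---|
| Induction on rank, applied to newly built formulas | One fixed set $\Sigma$ |
| The theory of all valid clauses, and a proof that each successor's description is satisfiable | Not needed, since labels need not be satisfiable |
| An induction showing that disjoint union preserves truth | Not needed |
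| A further induction recovering the truth values at the root | The single induction $(*)$ covers all nodes |
| An argument that the bounds stay polynomial through the recursion | Automatic, since $\Sigma$ does not change |
| An analogous second model theorem for the pointwise case | Proposition 2 applies unchanged |
| Three algorithms | One procedure with three resource estimates |

Reading the procedure directly off the definition of $H_k$ also supplies a check that is missing from Algorithm 3.8 in the February 2008 text of [13]. That algorithm does not tie the valuation at the distinguished point to the guessed modal literals.

Over reflexive frames with an atom $c$, it therefore accepts the unsatisfiable formula $\Box c\wedge\neg c$. It can choose $t$ to make the atom $c$ false while making the variable $a_c$ true throughout $Y$. The recursive calls then ask only whether $c$ is satisfiable. The omission does not affect the shallow model theorem of [13]. In our proof the missing check is the equation $\ell(y)=\Gamma$.

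## Appendix. The encoding conventions

This appendix only relates our statement to that of [13].

**(C1).** Renaming is used in [13] whenever a carrier is taken to be $\{1,\dots,r\}$. Access to the point cannot be dropped, because (b) and (c) would then be false, as the following example shows.

Let $K\subseteq\mathbb N$ be undecidable, containing every $n\equiv0$ and no $n\equiv1\pmod 3$. Put $FX=\mathbb N\times X\times X$. Let $((n,u,v),x)\in SX$ mean that $x=u$ if $n\in K$ and that $x=v$ otherwise. Code this element by $(n,u,v)$ alone, with numbers in binary. Take nullary operators $c_n$, meaning "the first component is $n$", and a unary operator $L$ with $L_X(A)=\{(n,u,v):u\in A\}$.

One-step model checking is in P. For the OSPMP, restrict the carrier to $\{u,v\}$. If $c_n$ does not occur in $\chi$, also replace $n$ by a number $n'\le3|\chi|+1$ such that $c_{n'}$ does not occur in $\chi$ and $n'\in K\iff n\in K$. Yet $c_n\wedge L\neg c_n$ is satisfiable exactly when $n\notin K$.

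**(C2).** This is necessary for (a). Applied to $\neg\bot$, part (a) gives a one-state model whose transition structure has a code.

**(C3).** No input layout is fixed in [13]. We use the point-by-point traversal described in its Section 5 and used in its Example 5.6.

**Two further details.** When $S=F\times\mathrm{Id}$, [13] omits the distinguished point from one-step models and codes. To recover the OSPMP as stated here, adjoin to the small model a fresh point satisfying the same variables as $x$, and append its name to the code. By (N) the result is still a one-step model of the pair. Its code stays polynomial by the assumption on inclusions in [13, Convention 2.11].

That convention also assumes that a one-step formula is at least as long as its list of variables. This can be arranged for $\chi_\Gamma$ by repeating a conjunct. If there is no conjunct, then $d=0$ and no tile is needed.

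## References

1. P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.
2. C. Cîrstea, A. Kurz, D. Pattinson, L. Schröder and Y. Venema. Modal logics are coalgebraic. *The Computer Journal* 54 (2011), 31–41.
3. J. Forster and L. Schröder. Non-iterative modal logics are coalgebraic. arXiv:2006.05396.
4. S. Gebhart, L. Schröder and P. Wild. Non-expansive quantitative coalgebraic logic. arXiv:2510.11080.
5. J. Y. Halpern. The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic. *Artificial Intelligence* 75 (1995), 361–372.
6. D. Hausmann and L. Schröder. Coalgebraic satisfiability checking for arithmetic $\mu$-calculi. arXiv:2212.11055.
7. C. Kupke, D. Pattinson and L. Schröder. Coalgebraic reasoning with global assumptions in arithmetic modal logics. arXiv:2009.00971.
8. R. E. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM J. Comput.* 6 (1977), 467–480.
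9. B. Lellmann and D. Pattinson. Cut elimination for shallow modal logics. In *TABLEAUX 2011*. Springer, 2011.
10. G. Pan, U. Sattler and M. Y. Vardi. BDD-based decision procedures for K. In *CADE 2002*, LNCS 2392, 16–30.
11. V. R. Pratt. Models of program logics. In *FOCS 1979*, 115–122.
12. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4 (1970), 177–192.
13. L. Schröder and D. Pattinson. Shallow models for non-iterative modal logics. arXiv:0802.0116, February 2008. Conference version in *KI 2008*, LNAI 5243, 324–331. All numbering and comparisons above refer to the February 2008 arXiv text.
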